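# Learning DNF Formulas With Local Queries: The Critical Radius and Optimal Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of learning an $s$-term DNF formula to error $\epsilon$ when membership queries must stay within Hamming distance $r$ of the random examples. Awasthi, Feldman and Kanade gave an $(s/\epsilon)^{O(\log\log(s/\epsilon))}$-time algorithm for the uniform distribution with logarithmic $r$, and asked whether polynomial time is possible. We show that the critical radius for polynomial cost is $(\log (s/\epsilon))^{1+o(1)}$. Radius $(\log(s/\epsilon))^{1+\kappa}$ gives polynomial time for every $\kappa>0$. Radius $o(\log(s/\epsilon))$ does not, unconditionally for statistical algorithms and under a junta hardness assumption for all algorithms. The case of exactly logarithmic radius remains open. We also show that radius one already gives time $(s/\epsilon)^{O(\log\log(s/\epsilon))}$, under every locally smooth distribution and with a DNF hypothesis. For polynomial size and inverse polynomial error, this replaces the previous bound $n^{O(\log n)}$ for such distributions by $n^{O(\log\log n)}$, which matches our lower bound.

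## 1. Introduction

Responses at slightly altered inputs are collected in many fields. In protein science, mutational scans measure the effect of each single substitution in a given sequence [7]. In computer experiments, screening designs change one factor at a time around random base points [17]. In language processing, annotators make small edits to natural documents so that the label changes [12]. Such data are discrete derivatives at naturally occurring points. They are often obtainable when labels of arbitrary synthetic inputs are not.

Let $f:\{0,1\}^n\to\{0,1\}$ be unknown, and let $B(x,r)$ be the Hamming ball of radius $r$ about $x$. In the model of Awasthi, Feldman and Kanade [2], the learner has access to

$$
\begin{cases}
(x^{(j)},f(x^{(j)})), & x^{(1)},x^{(2)},\ldots \text{ drawn independently from } D,\\
f(x'), & \text{for any chosen } x'\in\bigcup_j B(x^{(j)},r).
\end{cases}
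\tag{1.1}
$$

Requests of the second kind are called *$r$-local queries*. With probability at least $1-\delta$, the learner must output $h$ with $\Pr_D[h\ne f]\le\epsilon$. Radius $0$ is learning from examples alone, and radius $n$ allows unrestricted membership queries. Radius $1$ supplies the $n$ first-order discrete derivatives of $f$ at each example.

We assume that $f$ is a DNF formula with at most $s$ terms. A *term* is a conjunction of literals on distinct variables, and its *width* is the number of literals. Throughout, $s\ge2$, $\epsilon\le1/2$, $\log$ has base 2, and

$$L=\log(s/\epsilon).$$

Two kinds of lower bound are considered. One is a reduction, which applies to all algorithms. The other is unconditional and concerns the local form of statistical queries [13]. An *$r$-local statistical query* is a function $\phi(x,f|_{B(x,r)})\in[-1,1]$, and its answer is any number within a tolerance $\tau$ of $\mathbb E_D\,\phi$. A learner that makes $q$ such queries has *statistical cost* $q/\tau^2$. The DNF algorithm of [2] and both of our algorithms are of this type.

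### 1.1. The uniform distribution

With unrestricted queries, DNF formulas are learnable in polynomial time under the uniform distribution [10]. Pairs of examples at distance proportional to $n$ also suffice [5]. For local queries, the best bound known to us is time $\mathrm{poly}(n)(s/\epsilon)^{O(\log L)}$ at radius $O(L)$ [2, Theorem 4.2]. Whether polynomial time is achievable is open question (ii) in [2, Section 6].

For every $r\ge 90L$ we obtain running time

$$
\mathrm{poly}(n)\,(s/\epsilon)^{O\left(1+\frac{\log L}{\log (r/L)}\right)}.
\tag{1.2}
$$

This is polynomial when $r=90L^{1+\kappa}$ for a fixed $\kappa>0$. We know of no earlier polynomial-time algorithm at any polylogarithmic radius. In the other direction, for $\epsilon=1/s$ and $r\le c\log s$ with a small constant $c$, the statistical cost is at least

$$
s^{\Omega\left(\min\{\log\log s,\ (\log s)/r\}\right)}.
\tag{1.3}
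$$

Thus the critical radius is $L^{1+o(1)}$. These bounds do not decide the borderline case $r=CL$ with $C$ a large constant.

### 1.2. Smooth distributions

Following [2], call $D$ *$\alpha$-smooth* if $D(x)\le\alpha D(x')$ whenever $x$ and $x'$ differ in one coordinate. For constant $\alpha$, this class contains product distributions with means bounded away from $0$ and $1$, and Markov random fields with bounded local fields at any temperature. It is closed under arbitrary mixtures. Enumerating all narrow terms, as in [23], learns DNF formulas under these distributions in time $n^{O(L)}$. Improving on $n^{O(\log n)}$ is identified in [2] as the main difficulty of this setting.

We show that 1-local queries give running time

$$
\mathrm{poly}(n)\,(s/\epsilon)^{O(\log L)}
\tag{1.4}
$$

under every unknown $\alpha$-smooth distribution, with a DNF formula as the hypothesis. For $s=n$ and $\epsilon=1/n$, the bounds (1.3) and (1.4) match for all $1\le r\le\log n/\log\log n$.

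The closest earlier results differ as follows. The DNF algorithm of [2] needs the uniform distribution and mixed derivatives of logarithmic order. Bary-Weisberg, Daniely and Shalev-Shwartz [3] use 1-local queries, but assume that each term has many "evident" examples, whose sensitive coordinates reveal the entire term. They ask for weaker assumptions, and (1.4) makes none on the formula. They also show that local queries do not help for DNF formulas under arbitrary distributions, so some condition on $D$ is needed. The non-uniform results of [6, 9] use unrestricted queries and require a product or Bayesian network structure. The distribution-free algorithm of [1] uses unrestricted queries and quasi-polynomial time, and treats formulas whose terms have equal width.

Section 2 states the results (1.2) and (1.3), and Section 3 states (1.4). Sections 4 and 5 contain the proofs, and Section 6 lists the remaining questions. Three auxiliary lemmas are proved in the appendix.

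## 2. Learning costs under the uniform distribution

We start with the lower bound.

**Theorem 2.1.** *There are absolute constants $c>0$ and $s_0$ with the following property. Let $s\ge s_0$, $1\le r\le c\log s$ and $n\ge(\log s)^{3/2}$. Suppose that a randomized algorithm learns $s$-term DNF formulas under the uniform distribution, to error $1/s$ and with probability at least $2/3$, from $q$ $r$-local statistical queries of tolerance $\tau$. Then*

$$q/\tau^2\ \ge\ s^{c\min\{\log\log s,\ (\log s)/r\}}.$$

The same construction applies to arbitrary algorithms. Put

$$
k=\lfloor\tfrac12\log s\rfloor,\qquad K=\big\lfloor\min\{\sqrt k,\ e^{k/(16r)}\}\big\rfloor,\qquad N=Kk.
\tag{2.1}
$$

A *$k$-junta* is a function that depends on at most $k$ variables.

**Theorem 2.2.** *Let $s,r,n$ be as in Theorem 2.1. Suppose that some algorithm with $r$-local queries learns $s$-term DNF formulas under the uniform distribution, to error $1/s$ and with probability at least $2/3$, in time $t$. Then $k$-juntas on the first $N$ variables can be learned from uniform examples alone, to error $1/10$ and with probability at least $2/3$, in expected time $2^{O(k)}\mathrm{poly}(n)\,t$.*

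Exhaustive search learns these juntas in time $K^{O(k)}$. The best general junta algorithms improve on exhaustive search only by a constant factor in the exponent [18, 22]. If time $K^{\Omega(k)}$ is necessary, then (1.3) holds for the running time of every algorithm when $n\le s^{O(1)}$. This is an assumption. It is the usual junta conjecture, taken in the less usual range $N\le k^{3/2}$.

We turn to the upper bound. Let $F=2f-1$, and let $\widehat F(S)=\mathbb E[F\chi_S]$ with $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. The *spectral sample* $Z\in\{0,1\}^n$ equals the indicator vector of $S$ with probability $\widehat F(S)^2$. A *cylinder* is an event $Q=\{Z_I=z\}$ with $I\subseteq[n]$. Let $e$ be uniform among the vectors supported on $I$. As in [15],

$$
m(Q):=\Pr[Z_I=z]=\mathbb E_{x,e}\big[F(x)F(x\oplus e)(-1)^{z\cdot e}\big].
\tag{2.2}
$$

Hence $m(Q)$ can be estimated with $|I|$-local queries. Put

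$$
\theta=\frac{\epsilon}{15s},\qquad \zeta=\theta^2,\qquad \gamma=\frac{10L}{r},
\tag{2.3}
$$

and let $\widehat m$ denote estimates of $m$ with error at most $\gamma\zeta/4$.

We grow a tree of cylinders from the root $I=\emptyset$. At a node $Q=\{Z_I=z\}$, compute $\widehat p_i=\widehat m(Q\cap\{Z_i=1\})/\widehat m(Q)$ for every $i\notin I$, and take one of two actions.

- **Split.** If some $\widehat p_i$ lies in $[2\gamma,1-2\gamma]$, take the first such $i$. The children are $Q\cap\{Z_i=0\}$ and $Q\cap\{Z_i=1\}$.
- **Jump.** Otherwise, extend $z$ to $v\in\{0,1\}^n$ by setting $v_i=1$ exactly when $\widehat p_i>1/2$. Record $v$ as a candidate. The children are $Q\cap\{Z_i\ne v_i\}$ for all $i\notin I$.

Children with $\widehat m<\zeta/2$ are deleted. The candidates will include every large Fourier coefficient. The method of Kalai, Samorodnitsky and Teng [11] and Feldman [6] converts these coefficients into a hypothesis.

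**Theorem 2.3.** *Let $r\ge90L$. Under the uniform distribution, $s$-term DNF formulas can be learned to error $\epsilon$, with probability at least $1-\delta$, using $r$-local queries and time*

$$\mathrm{poly}(n,\log(1/\delta))\,(s/\epsilon)^{O\left(1+\frac{\log L}{\log(r/L)}\right)}.$$

*The statistical cost obeys the same bound. In particular, for $0<\kappa\le1$, radius $90L^{1+\kappa}$ gives time $\mathrm{poly}(n,\log(1/\delta))\,(s/\epsilon)^{O(1/\kappa)}$.*

Three comments are in order. First, take $s=n$, $\epsilon=1/n$ and $r=(\log n)^a$. The optimal statistical cost is polynomial for every $a>1$. By Theorem 2.1 and Theorem 3.1 below, it is $n^{\Theta(\log\log n)}$ for every $0\le a<1$.

Second, the question in [2] has a negative answer, in the sense of Theorems 2.1 and 2.2, if the radius is fixed at $C\log n$ regardless of $s$ and $\epsilon$. For $s=1/\epsilon=n^A$ with $A$ large, the cost is at least $s^{cA/C}$, so no fixed polynomial in $n,s,1/\epsilon$ bounds it. The open case is the one in which the radius is a large multiple of $L$.

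Third, the search in [2] conditions only on events of the form $Z_i=1$, and it pays a factor $\mathrm{poly}(L)$ for each of up to $L$ coordinates. In our search only jumps incur this factor, and a branch has at most $O(L/\log(r/L))$ of them. Related devices are the partial identifiers of Wigderson and Yehudayoff [24] and the fingerprints of Kleitman and Winston [14].

## 3. Learning costs under smooth distributions

In this section $D$ is unknown and $\alpha$-smooth, the learner knows $\alpha$, and implied constants depend only on $\alpha$. Write $x\oplus V$ for $x$ with the coordinates in $V$ flipped. The *sensitive set* of $x$ is

$$\mathcal S(x)=\{i: f(x\oplus\{i\})\ne f(x)\}.$$

It is determined by $n$ 1-local queries. We identify a term with its set of literals and write $\mathrm{var}(A)$ for its variables. For terms $A$ and $B$ on disjoint variables, define

$$
\begin{aligned}
\mu(A)&=\Pr_D[A(x)=1,\ f(x)=0],\\
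\pi(A,B)&=\Pr_D[A(x)=B(x)=f(x)=1,\ \mathrm{var}(B)\subseteq\mathcal S(x)].
\end{aligned}
$$

The parameters are

$$
w=\lceil(1+\alpha)\ln(4s/\epsilon)\rceil,\qquad R=\lceil s\ln(4/\epsilon)\rceil,\qquad \eta=\frac{\epsilon}{12R},
$$

$$
\theta_k=\frac1{w\,\alpha^k\binom wk}\quad(1\le k\le w),\qquad \tau=\frac{\eta}{8w(1+\alpha)^w}.
\tag{3.1}
$$

Hats denote estimates with error at most $\tau$. The algorithm has two steps.

**Step 1 (listing).** Start a list with the empty term. Call a listed term $A$ *active* if $\widehat\mu(A)>2\eta$, and *finished* otherwise. For each active $A$ and each $1\le k\le w-|A|$, put $\mathcal B_0=\{\emptyset\}$. For $j=1,\ldots,k$, let $\mathcal B_j$ consist of the terms $B$ that are obtained by adding one literal to a member of $\mathcal B_{j-1}$, use no variable of $A$, and satisfy

$$
\widehat\pi(A,B)\ge\theta_k\,\widehat\mu(A)/2.
\tag{3.2}
$$

Add $A\cup B$ to the list for every $B\in\mathcal B_k$. Continue until all active terms have been processed.

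**Step 2 (covering).** Put $h_0=0$. For $j=0,\ldots,R-1$, let $h_{j+1}=h_j\vee A$, where $A$ is the finished term with the largest estimate of $\Pr_D[A=f=1,\ h_j=0]$. Output $h_R$. If no term is finished, output $0$.

**Theorem 3.1.** *Let $D$ be $\alpha$-smooth and let $f$ be an $s$-term DNF formula. The algorithm uses $(s/\epsilon)^{O(1)}\log(n/\delta)$ examples and nonadaptive 1-local queries. It runs in time*

$$\mathrm{poly}(n,\log(1/\delta))\,(s/\epsilon)^{O(\log L)}.$$

*With probability at least $1-\delta$, it outputs a DNF formula that has at most $R$ terms and error at most $\epsilon$. Its statistical cost is $\mathrm{poly}(n)(s/\epsilon)^{O(\log L)}$.*

The uniform distribution is $\alpha$-smooth for every $\alpha\ge1$. Theorems 2.1 and 3.1 therefore give matching bounds.

**Corollary 3.2.** *Fix $\alpha\ge1$, and let $s=n$, $\epsilon=1/n$ and $1\le r\le\log n/\log\log n$. The optimal statistical cost of learning $s$-term DNF formulas with $r$-local queries is $n^{\Theta(\log\log n)}$. This holds both for the uniform distribution and for the class of all $\alpha$-smooth distributions.*

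We add two comments. First, throughout this range of $r$, higher-order derivative data can change only the constant in the exponent. Second, the algorithm needs derivatives only at positive examples. It neither estimates $D$ nor uses a basis adapted to $D$, which is why no mixing condition appears.

## 4. Proofs for Section 2: the uniform distribution

### 4.1. Proof of the statistical lower bound: Theorem 2.1

We hide a junta on an error-correcting code. Codes were used to neutralize local queries in [2, Section 5] for agnostic learning, and in [3] for specially chosen distributions. Here the code must also be defined by a small formula and have inverse polynomial density. Low-density parity checks [8] provide both properties.

Choose $c$ and $s_0$ so that $k$ in (2.1) is large and $r\le k/100$. Then $K\ge4$ and $N\le k^{3/2}\le n$. Lemma A.1 gives a linear code $\mathcal C\subseteq\mathbb F_2^N$ with minimum distance greater than $2r$, defined by $k$ parity checks of weight at most $k$. In particular, $|\mathcal C|\ge2^{N-k}$.

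Let $\bar x$ denote the first $N$ coordinates of $x$. For a $k$-junta $g$ on $\{0,1\}^N$, put

$$
f_g(x)=\begin{cases}g(\bar x),&\bar x\in\mathcal C,\\ 1,&\bar x\notin\mathcal C.\end{cases}
\tag{4.1}
$$

This is the disjunction of $g$ and the $k$ violated-check functions. It is therefore a DNF formula with at most $(k+1)2^k\le4^k\le s$ terms.

At most one codeword lies within distance $r$ of $\bar x$. Call it $c(x)$ when it exists. The restriction of $f_g$ to $B(x,r)$ is determined by $x$ and the single bit $g(c(x))$. It is identically $1$ when $c(x)$ does not exist.

For $S\subseteq[N]$ with $|S|=k$, let $f_S$ be (4.1) with $g$ equal to the parity of $S$. We now follow the argument of Blum et al. [4]. Any $r$-local statistical query, evaluated on $f_S$, has the form

$$a(x)+b(x)\chi_S(c(x)).$$

Here $a$ and $b$ do not depend on $S$, $|b|\le1$, and $b(x)=0$ when $c(x)$ does not exist. Its expectation is

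$$
\mathbb E\,a+\frac1{|\mathcal C|}\sum_{y\in\mathcal C}\psi(y)\chi_S(y),\qquad \psi(y)=|\mathcal C|\,\mathbb E\big[b(x)\mathbf 1\{c(x)=y\}\big].
\tag{4.2}
$$

The events $\{c(x)=y\}$ are disjoint and equally likely, so $|\psi|\le1$.

Two characters $\chi_S$ and $\chi_{S'}$ are orthogonal on $\mathcal C$ unless the indicator of $S\triangle S'$ belongs to $\mathcal C^\perp$. Since $|\mathcal C^\perp|\le2^k$, there is a family of

$$M\ge\binom Nk2^{-k}\ge(K/2)^k\ge K^{k/2}$$

sets whose characters are orthonormal on $\mathcal C$. By Bessel's inequality, the second term of (4.2) exceeds $\tau$ in absolute value for at most $\tau^{-2}$ members of this family.

Let the oracle answer $\mathbb E\,a$ whenever this is allowed, and the exact expectation otherwise. Fix the learner's random bits. For all but $q/\tau^2$ members of the family, the learner receives the same answers and outputs the same hypothesis.

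Two distinct targets in the family disagree on half of $\mathcal C$. Their distance is thus at least $2^{-k-1}>2/s$, so that hypothesis is accurate for at most one of them. Averaging over the target and the random bits gives

$$2/3\le(q/\tau^2+1)/M.$$

Hence $q/\tau^2\ge M/2$. Finally, $\log K=\Omega(\min\{\log k,k/r\})$ by (2.1), and the theorem follows after decreasing $c$. ∎

### 4.2. Proof of the reduction: Theorem 2.2

By Lemma A.1, the code $\mathcal C$ can be constructed in expected time $2^{O(k)}$. Suppose that we have uniform examples of a $k$-junta $g$. Rejection sampling gives a pair $(y,g(y))$ with $y$ uniform in $\mathcal C$, using at most $2^k$ examples on average.

To simulate an example of $f_g$, draw a uniform $x$ and look for $c(x)$ by exhaustive search. The radius-$r$ balls about codewords are disjoint, so a ball in $\{0,1\}^N$ has at most $2^N/|\mathcal C|\le2^k$ points. If $c(x)$ exists, draw a fresh pair $(y,g(y))$ and replace $\bar x$ by $\bar x\oplus c(x)\oplus y$. The resulting point is again uniform.

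We now know $g$ at the only codeword within distance $r$ of this point, if there is one. Hence we can supply its label and answer every $r$-local query about it.

With probability at least $2/3$, the learner returns a hypothesis with error at most $1/s\le4^{-k}$. Conditionally on $\bar x\in\mathcal C$, this hypothesis disagrees with $g$ with probability at most $2^{-k}$. Repeat the simulation $O(k)$ times, and select the best hypothesis on $O(k)$ fresh examples with $\bar x\in\mathcal C$. The conditional error is then at most $1/10$, except with probability $2^{-k}/3$.

A translate of a $k$-junta is a $k$-junta. The same procedure therefore applies to each of the at most $2^k$ cosets of $\mathcal C$. On input $x$, we use the hypothesis for the coset containing $\bar x$. A union bound over the cosets completes the proof. ∎

### 4.3. Proof of the upper bound: Theorem 2.3

**Preliminaries.** We may assume $r\le90L^2$, because a larger radius does not improve the stated bound. Since $L\ge2$ and $r\ge90L$, the parameters (2.3) satisfy

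$$
\gamma\le1/9,\qquad \ln(4/\zeta)\le5L,\qquad \ln(1/\gamma)\ge\tfrac13\ln(r/L).
\tag{4.3}
$$

Estimate (2.2) by an average over examples $x$, each paired with an independent uniform vector whose restriction to $I$ serves as $e$. There are at most $(2n+1)^r$ cylinders with $|I|\le r$. By Hoeffding's inequality, $(s/\epsilon)^{O(1)}\log(n/\delta)$ examples make all their estimates accurate to within $\gamma\zeta/4$, with probability at least $1-\delta/3$. We work on this event. Off this event, the algorithm aborts if it is about to exceed its radius or time bound.

Lemma A.2 gives a number $\Gamma=O(L^2)$, with $\Gamma\ge1$, such that

$$
\mathbb E\big[\,|Z|\ \big|\ Q\,\big]\le\Gamma\qquad\text{whenever } m(Q)\ge\zeta/4,
\tag{4.4}
$$

where $|Z|$ is the Hamming weight.

**Outline.** Every edge of the tree reduces the mass, which bounds the depth and hence the radius. Jump edges reduce it much more, so a branch has few of them. Only jumps can increase the total mass of a level, and (4.4) limits that increase. We then check that no large coefficient is missed and construct the hypothesis.

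**Details.**

**Lemma 4.1.** *Every retained node has depth at most $r/2$. The path to it contains at most $J=30L/\ln(r/L)$ jump edges.*

*Proof.* A retained node $Q$ has $\widehat m(Q)\ge\zeta/2$, and hence $m(Q)\ge\zeta/4$. With $p_i=\Pr[Z_i=1\mid Q]$, we have

$$|\widehat p_i-p_i|\le\frac{2\cdot\gamma\zeta/4}{\zeta/2}=\gamma.$$

Each child of a split therefore has mass at most $(1-\gamma)m(Q)$. Each child of a jump has mass at most $3\gamma\, m(Q)$, and $3\gamma\le\min\{1-\gamma,\sqrt\gamma\}$.

A retained node at depth $d$ with $j$ jumps thus satisfies $(1-\gamma)^d\ge\zeta/4$ and $\gamma^{j/2}\ge\zeta/4$. By (4.3), $d\le5L/\gamma=r/2$ and $j\le10L/\ln(1/\gamma)\le J$. ∎

A node at depth $d$ fixes $d$ coordinates. All queries are therefore $(r/2+1)$-local, and $r/2+1\le r$.

**Lemma 4.2.** *The tree has at most $(r/2+1)\,4\Gamma^J/\zeta$ retained nodes.*

*Proof.* Give a node $Q$ the weight $m(Q)\Gamma^{-j(Q)}$, where $j(Q)$ counts the jump edges above it. A split does not increase the total weight.

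At a jump, $\Pr[Z_i\ne v_i\mid Q]\le3\gamma\le1/3$ for every $i\notin I$. It follows that $\Pr[Z_i\ne v_i\mid Q]\le p_i$, whether $v_i$ is $0$ or $1$. By (4.4), the children have total mass at most

$$m(Q)\sum_{i\notin I}p_i\le\Gamma\, m(Q).$$

So a jump does not increase the total weight either, and each level has weight at most $1$. By Lemma 4.1, each retained node has weight at least $\Gamma^{-J}\zeta/4$. Summing over levels proves the lemma. ∎

**Lemma 4.3.** *If $|\widehat F(S)|\ge\theta$, then the indicator vector of $S$ is a candidate.*

*Proof.* Let $u$ be this vector. Every cylinder containing $u$ has mass at least $\zeta$, so none is deleted. Take a deepest retained node containing $u$. It is not split, since one of its two children would contain $u$. Hence it records a candidate $v$. If $u_i\ne v_i$ for some $i$, the corresponding child would contain $u$. Therefore $u=v$. ∎

Using fresh examples, estimate the Fourier coefficient of every candidate to within $\theta$, and set all other coefficients to zero. With probability at least $1-\delta/3$, the resulting sparse vector $a$ satisfies $\|a-\widehat F\|_\infty\le\theta$. Lemma A.3, with failure probability $\delta/3$, converts $a$ into a hypothesis with error at most $15s\theta=\epsilon$. It makes no further use of $f$.

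Each node requires $O(n)$ estimates, and

$$\Gamma^J=(s/\epsilon)^{O(\log L/\log(r/L))}.$$

This gives the running time. Every access to $f$ estimates either (2.2) or a Fourier coefficient. These are $r$-local statistical queries of tolerance $(s/\epsilon)^{-O(1)}$, which gives the statistical cost. ∎

## 5. Proofs for Section 3: smooth distributions

**Preliminaries.** Put $\beta=\alpha/(1+\alpha)$. Given the other coordinates, each literal holds with probability at most $\beta$. A term of width $t$ therefore holds with probability at most $\beta^t$. In particular, the terms of $f$ wider than $w$ have total probability at most $s\beta^w\le\epsilon/4$. Smoothness also gives

$$
D(y)\le\alpha^{|V|}D(y\oplus V).
\tag{5.1}
$$

Each event used by the algorithm is specified by at most $R+1$ terms of width at most $w$. There are $(2n+1)^{O(wR)}$ such events, and $1/\tau=(s/\epsilon)^{O(1)}$. By Hoeffding's inequality, the stated number of examples estimates all their probabilities to within $\tau$, with probability at least $1-\delta$. We work on this event.

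**Outline.** Lemma 5.1 shows that a part of a true term which still accepts negative points can be extended by jointly sensitive literals. Lemmas 5.2 and 5.3 show that there are only $\mathrm{poly}(w)^k$ plausible extensions by $k$ literals. Both estimates are relative to $\mu(A)$, so the possibly tiny value of $\mu(A)$ cancels. The search thus pays $\mathrm{poly}(w)$ per literal.

**Details.** The first lemma rests on Nisan's observation that all coordinates of a minimal sensitive block become sensitive once the block is flipped [19].

**Lemma 5.1.** *If $T$ is a term of $f$ and $A\subseteq T$, then*

$$\mu(A)\le\sum_{\emptyset\ne B\subseteq T\setminus A}\alpha^{|B|}\,\pi(A,B).$$

*Proof.* Let $A(y)=1$ and $f(y)=0$. Let $W$ be the set of variables on which $y$ violates $T$. Then $W\cap\mathrm{var}(A)=\emptyset$ and $f(y\oplus W)=1$.

Choose an inclusion-minimal $V\subseteq W$ with $f(y\oplus V)=1$. Put $x=y\oplus V$, and let $B$ consist of the literals of $T$ on $V$. Then $B\ne\emptyset$ and $A(x)=B(x)=f(x)=1$. Minimality gives $V\subseteq\mathcal S(x)$.

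The pair $(x,B)$ determines $y$, and $D(y)\le\alpha^{|B|}D(x)$ by (5.1). Summing over $y$ proves the lemma. ∎

The next lemma bounds the sensitivity independently of $n$. Its counting step is an encoding argument in the style of Razborov [21].

**Lemma 5.2.** *For every integer $\ell\ge1$,*

$$\Pr_D\big[|\mathcal S(x)|\ge4\alpha\ell^3\big]=O(s\beta^{\ell/2}).$$

*Consequently, there is a number $\Lambda=O(w^6)$, with $\Lambda\ge1$, such that*

$$
\mathbb E_D\big[|\mathcal S(x)|^w\,\mathbf 1\{|\mathcal S(x)|>\Lambda\}\big]\le\eta.
\tag{5.2}
$$

*Proof.* A term of width $t$ is satisfied by $x$ or by a neighbor of $x$ with probability at most $(1+\alpha t)\beta^t$. Outside an event of probability $O(s\beta^{\ell/2})$, deleting all terms wider than $\ell$ therefore leaves $\mathcal S(x)$ unchanged. Since $2^{-\ell}\le\beta^\ell$, it suffices to prove the bound $2^{-\ell}$ for formulas of width at most $\ell$.

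For such a formula, a positive point has at most $\ell$ sensitive coordinates. Let $Y$ be the set of negative points with at least $4\alpha\ell^3$ sensitive coordinates. Call $(y,U)$ a *good pair* if $f(y)=0$, $|U|=\ell$, and $f(y\oplus U')=1$ for every nonempty $U'\subseteq U$.

Fix $y\in Y$. For each $i\in\mathcal S(y)$, choose a term $T_i$ satisfied by $y\oplus\{i\}$. Join distinct $i,j\in\mathcal S(y)$ if $j\in\mathrm{var}(T_i)$ or $i\in\mathrm{var}(T_j)$. This graph has average degree at most $2(\ell-1)$. By Turán's theorem, it has an independent set $I$ with

$$|I|\ge|\mathcal S(y)|/(2\ell)\ge2\alpha\ell^2.$$

If $i\in U'\subseteq I$, then $y\oplus U'$ satisfies $T_i$. Hence $y$ belongs to at least $\binom{|I|}{\ell}\ge(2\alpha\ell)^\ell$ good pairs.

Conversely, a point $x$ equals $y\oplus U$ for at most $\ell^\ell$ good pairs. To see this, suppose that the current point is $y\oplus U'$ with $\emptyset\ne U'\subseteq U$. It is positive, and its first satisfied term is not satisfied by $y$. That term therefore contains a variable of $U'$. Specify its position in the term and flip it. After $\ell$ such choices, each from at most $\ell$ options, we have recovered $y$ and $U$ from $x$.

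By (5.1),

$$(2\alpha\ell)^\ell D(Y)\le\sum_{(y,U)\text{ good}}D(y)\le\alpha^\ell\sum_{(y,U)\text{ good}}D(y\oplus U)\le(\alpha\ell)^\ell.$$

Thus $D(Y)\le2^{-\ell}$, which proves the tail bound.

For (5.2), take $\ell_0=\lceil c_1w^2\rceil$ and $\Lambda=4\alpha\ell_0^3$. If $c_1$ is large enough in terms of $\alpha$, then $(4\alpha(\ell+1)^3)^w\le\beta^{-\ell/4}$ for all $\ell\ge\ell_0$. The expectation in (5.2) is then at most

$$\sum_{\ell\ge\ell_0}\big(4\alpha(\ell+1)^3\big)^w\,O(s\beta^{\ell/2})=O(s\beta^{\ell_0/4}).$$

Since $\ln(s/\eta)=O(w)$, this is at most $\eta$ for large $c_1$. ∎

**Lemma 5.3.** *If $\mu(A)\ge\eta$ and $1\le j\le w$, then*

$$\sum_{|B|=j}\pi(A,B)\le3\alpha\Lambda^{j+1}\mu(A),$$

*where the sum runs over terms that use no variable of $A$.*

*Proof.* Let $E$ be the event that $A(x)=f(x)=1$ and $\mathcal S(x)\not\subseteq\mathrm{var}(A)$. Every $x\in E$ equals $y\oplus\{i\}$ for some $y$ with $A(y)=1$, $f(y)=0$ and $i\in\mathcal S(y)$. By (5.1) and (5.2),

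$$D(E)\le\alpha\,\mathbb E_D\big[|\mathcal S|\,\mathbf 1\{A=1,f=0\}\big]\le\alpha(\Lambda\mu(A)+\eta)\le2\alpha\Lambda\mu(A).$$

A point satisfies exactly one term on each given set of variables. Therefore

$$\sum_{|B|=j}\pi(A,B)=\mathbb E_D\left[\mathbf 1_E\binom{|\mathcal S\setminus\mathrm{var}(A)|}{j}\right]\le\Lambda^jD(E)+\eta\le3\alpha\Lambda^{j+1}\mu(A).\qquad∎$$

**Proof of Theorem 3.1.** By (3.1), $\tau\le\eta\theta_k/8$ for every $k$. A finished term has $\mu(A)\le3\eta$. An active term has $\mu(A)\ge\eta$, and hence $\tau\le\theta_k\mu(A)/8$. For active $A$ it follows that

$$
\pi(A,B)\ge\theta_k\mu(A)\ \Longrightarrow\ (3.2)\ \Longrightarrow\ \pi(A,B)\ge\theta_k\mu(A)/4.
\tag{5.3}
$$

We first bound the size of the list. By (5.3) and Lemma 5.3, each set $\mathcal B_j$ formed for a given $k$ has size at most

$$12\alpha\Lambda^{k+1}/\theta_k\le\Delta^k,\qquad \Delta=12\alpha^2w^2\Lambda^2.$$

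A listed term of width $t$ arises from successive extensions whose sizes sum to $t$, and there are at most $2^t$ such sequences of sizes. The list therefore has at most $(w+1)(2\Delta)^w=w^{O(w)}$ members. Both steps together use $n\,w^{O(w)}$ estimates, each of which is a 1-local statistical query. Since $w=O(L)$, the bounds on time and statistical cost follow.

Next we show that every term $T$ of $f$ with $|T|\le w$ contains a finished term. Let $A$ be a largest listed subset of $T$. It exists because the empty term is listed. Suppose that $A$ is active. By (3.1),

$$\sum_{\emptyset\ne B\subseteq T\setminus A}\alpha^{|B|}\theta_{|B|}\le1.$$

Lemma 5.1 then gives a nonempty $B\subseteq T\setminus A$ with $\pi(A,B)\ge\theta_k\mu(A)$, where $k=|B|$. Removing literals from $B$ can only increase $\pi(A,B)$. By (5.3), every nonempty subset of $B$ passes the test (3.2) for this $k$. Thus $B\in\mathcal B_k$, and $A\cup B$ is listed. This contradicts the choice of $A$, so $A$ is finished.

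Consequently, at most $s$ finished terms cover all positive points outside a set of probability $\epsilon/4$. If there are no finished terms, the output $0$ has error at most $\epsilon/4$.

Otherwise, put $u_j=\Pr_D[f=1,h_j=0]$. Some finished term covers at least $(u_j-\epsilon/4)/s$ of this mass. The chosen term covers at most $2\tau\le\epsilon/(4s)$ less than the best one. Hence

$$u_{j+1}-\epsilon/2\le(1-1/s)(u_j-\epsilon/2),$$

and $u_R\le\epsilon/2+e^{-R/s}\le3\epsilon/4$. Also, $\Pr_D[f=0,h_R=1]\le3\eta R=\epsilon/4$. The total error is at most $\epsilon$. ∎

## 6. Discussion

For polynomial-size DNF formulas and inverse polynomial error under the uniform distribution, the statistical cost has two regimes. It is $n^{\Theta(\log\log n)}$ from radius $1$ up to radius $\log n/\log\log n$, and polynomial from radius $(\log n)^{1+\kappa}$ onward. The upper bound in the first regime holds for all smooth distributions.

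Three questions remain. We have not determined whether polynomial time is possible at radius $C\log(s/\epsilon)$, where (1.2) gives no asymptotic improvement on [2]. Our lower bounds use $\epsilon=1/s$, so constant error might admit polynomial time even with 1-local queries. Finally, Theorem 2.3 relies on the Fourier basis, and we do not know whether it extends to all smooth distributions.

## Appendix A. Auxiliary technical lemmas

**Lemma A.1** (A code with sparse checks). *Let $k$ be sufficiently large, let $1\le r\le k/100$, and define $K$ and $N$ by (2.1). There is a linear code in $\mathbb F_2^N$ with minimum distance greater than $2r$, defined by $k$ parity checks of weight at most $k$. It can be found in expected time $2^{O(k)}$.*

*Proof.* Let $H$ be a $k\times N$ matrix whose entries are independently equal to $1$ with probability $1/(2K)$. A row has mean weight $k/2$. By the Chernoff bound, some row has weight greater than $k$ with probability at most $ke^{-k/6}$.

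For a vector $a$ of weight $j$,

$$\Pr[Ha=0]=\left(\frac{1+(1-1/K)^j}{2}\right)^k\le\left(\frac{1+e^{-j/K}}2\right)^k.$$

For $1\le j\le K$, this is at most $e^{-jk/(4K)}\le e^{-j\sqrt k/4}$. Since $N\le k^{3/2}$, the sum over all vectors of these weights tends to zero as $k\to\infty$.

For $j>K$, the probability is at most $e^{-k/3}$. Put $u=k/r\ge100$. Then $\ln K\le u/16$ and $\ln(eu/2)\le u/16$. The number of vectors of weight at most $2r$ is therefore at most

$$(eN/(2r))^{2r}=(eKu/2)^{2r}\le e^{k/4}.$$

Their total contribution is at most $e^{-k/12}$. Hence the kernel of $H$ has the required properties with probability tending to one. They can be verified by enumerating these vectors. ∎

**Lemma A.2** (Conditional size of the spectral sample). *Let $f$ be an $s$-term DNF formula and let $\zeta$ be as in (2.3). Every event $Q$ with $\Pr[Z\in Q]\ge\zeta/4$ satisfies $\mathbb E[\,|Z|\mid Z\in Q]=O(L^2)$.*

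*Proof.* We use the following standard result [16], [20, Section 4.4]. There is an absolute constant $c_0$ such that, for $0<\xi\le1/2$, the $\pm1$ version of a DNF formula of width $\ell$ has Fourier weight at most $\xi$ above degree $c_0\ell\log(1/\xi)$.

Let $F_\ell$ be obtained from $F$ by deleting all terms wider than $\ell$. Then $\|F-F_\ell\|_2^2\le4s2^{-\ell}$. Taking $\xi=2^{-\ell}$ gives

$$\Pr[|Z|>c_0\ell^2]\le2\cdot2^{-\ell}+8s2^{-\ell}\le10s2^{-\ell}.$$

Put $\ell_0=\lceil\log(40s/\zeta)\rceil=O(L)$. Conditionally on $Q$, the probability above is at most $2^{\ell_0-\ell}$. The conditional mean is thus at most

$$c_0\ell_0^2+\sum_{\ell\ge\ell_0}c_0(2\ell+1)2^{\ell_0-\ell}=O(L^2).\qquad∎$$

The last lemma is due to Feldman [6], following [11]. We include its short proof.

**Lemma A.3** (From coefficients to a hypothesis). *Let $f$ be an $s$-term DNF formula. Given a sparse vector $a$ with $\|a-\widehat F\|_\infty\le\theta$, one can compute, with probability at least $1-\delta$, a hypothesis with error at most $15s\theta$. The time is polynomial in $n$, $1/\theta$, $\log(1/\delta)$ and the size of $a$. No access to $f$ is needed.*

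*Proof.* Maintain an explicit function $G:\{0,1\}^n\to[-1,1]$, initially zero. Apply the Kushilevitz–Mansour algorithm [15] to $G$. In polynomial time and with arbitrarily high confidence, it returns a sparse vector $b$ with $\|b-\widehat G\|_\infty\le\theta$.

If $|a_S-b_S|>3\theta$ for some $S$, let $\sigma$ be the sign of $a_S-b_S$. Then $\sigma(\widehat F(S)-\widehat G(S))\ge\theta$. Replace $G$ by $G+\sigma\theta\chi_S$, clipped to $[-1,1]$. This reduces $\|F-G\|_2^2$ by at least $\theta^2$. After at most $\theta^{-2}$ updates, no such $S$ exists, and $\|\widehat F-\widehat G\|_\infty\le5\theta$.

Let $P=2\sum_TT-1$, where the sum runs over the terms of $f$. Each term has Fourier $\ell_1$ norm $1$, so $\|\widehat P\|_1\le2s+1\le3s$. Moreover, $P$ has the sign of $F$ and $|P|\ge1$. Therefore

$$\Pr[\operatorname{sign}G\ne F]\le\mathbb E|F-G|\le\mathbb E[(F-G)P]\le15s\theta.\qquad∎$$

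## References

[1] Alman, J., Nadimpalli, S., Patel, S. and Servedio, R. A. (2025). DNF learning via locally mixing random walks. arXiv:2505.18839.

[2] Awasthi, P., Feldman, V. and Kanade, V. (2013). Learning using local membership queries. *COLT*. arXiv:1211.0996.

[3] Bary-Weisberg, G., Daniely, A. and Shalev-Shwartz, S. (2016). Distribution free learning with local queries. arXiv:1603.03714.

[4] Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y. and Rudich, S. (1994). Weakly learning DNF and characterizing statistical query learning using Fourier analysis. *STOC*.

[5] Bshouty, N. H., Mossel, E., O'Donnell, R. and Servedio, R. A. (2005). Learning DNF from random walks. *J. Comput. System Sci.* 71.

[6] Feldman, V. (2012). Learning DNF expressions from Fourier spectrum. *COLT*. arXiv:1203.0594.

[7] Fowler, D. M. and Fields, S. (2014). Deep mutational scanning: a new style of protein science. *Nature Methods* 11.

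[8] Gallager, R. G. (1962). Low-density parity-check codes. *IRE Trans. Inform. Theory* 8.

[9] Heidari, M. and Khardon, R. (2025). Learning DNF through generalized Fourier representations. arXiv:2506.01075.

[10] Jackson, J. C. (1997). An efficient membership-query algorithm for learning DNF with respect to the uniform distribution. *J. Comput. System Sci.* 55.

[11] Kalai, A. T., Samorodnitsky, A. and Teng, S.-H. (2009). Learning and smoothed analysis. *FOCS*.

[12] Kaushik, D., Hovy, E. and Lipton, Z. C. (2020). Learning the difference that makes a difference with counterfactually-augmented data. *ICLR*.

[13] Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* 45.

[14] Kleitman, D. J. and Winston, K. J. (1982). On the number of graphs without 4-cycles. *Discrete Math.* 41.

[15] Kushilevitz, E. and Mansour, Y. (1993). Learning decision trees using the Fourier spectrum. *SIAM J. Comput.* 22.

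[16] Mansour, Y. (1995). An $O(n^{\log\log n})$ learning algorithm for DNF under the uniform distribution. *J. Comput. System Sci.* 50.

[17] Morris, M. D. (1991). Factorial sampling plans for preliminary computational experiments. *Technometrics* 33.

[18] Mossel, E., O'Donnell, R. and Servedio, R. A. (2004). Learning functions of $k$ relevant variables. *J. Comput. System Sci.* 69.

[19] Nisan, N. (1991). CREW PRAMs and decision trees. *SIAM J. Comput.* 20.

[20] O'Donnell, R. (2014). *Analysis of Boolean Functions*. Cambridge University Press.

[21] Razborov, A. A. (1995). Bounded arithmetic and lower bounds in Boolean complexity. In *Feasible Mathematics II*. Birkhäuser.

[22] Valiant, G. (2015). Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. *J. ACM* 62.

[23] Verbeurgt, K. (1990). Learning DNF under the uniform distribution in quasi-polynomial time. *COLT*.

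[24] Wigderson, A. and Yehudayoff, A. (2016). Population recovery and partial identification. *Machine Learning* 102.
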